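\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\ga}{\Gamma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[The tau constant and the three-edge cuts]
{The Tau Constant And The Three-Edge Cuts of A Metrized Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_\tau$ be the infimum, over all metrized graphs, of the tau constant divided by the total length. Baker and Rumely conjectured that $c_\tau>0$, and Wang recently proved that $1/485<c_\tau<1/123$. We show that $1/207<c_\tau<1/204$. The lower bound comes from an induction on cubic graphs in which the edges on one side of a three-edge cut are shortened and deleted. The upper bound comes from successive insertions of triangles. We also prove a sharp inequality for the second moment of a lattice. It implies that Cinkir's conjectural bound $1/108$, which fails for edge connectivity $3$, holds for edge connectivity $4$ or more.
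\end{abstract}

\maketitle

\section{Introduction}

The reduction of a curve at a non-archimedean place is described by a metrized graph, and potential theory on this graph supplies local terms in the intersection pairings of Chinburg and Rumely \cite{CR} and of Zhang \cite{Zh}. A basic invariant of this theory is the tau constant $\tau(\ga)$. It enters the work on the effective Bogomolov conjecture \cite{C3} and the height formulas for Jacobians \cite{JS}. Write $\ell(\ga)$ for the total length of $\ga$, and put
\[
c_\tau=\inf_\ga\frac{\tau(\ga)}{\ell(\ga)}.
\]
Baker and Rumely proposed the following statement, which is now a theorem.

\begin{conjecture}\cite[Conjecture 14.5]{BR}\label{conj BR}
The number $c_\tau$ is positive.
\end{conjecture}

Cinkir \cite[Theorem 6.10]{C1} proved that $\tau(\ga)\ge\frac1{12}(1-\frac4\Lambda)^2\ell(\ga)$ if $\ga$ has edge connectivity $\Lambda\ge4$. This gives the constants $\frac1{300}$ for $\Lambda=5$ and $\frac1{108}$ for $\Lambda\ge6$. He conjectured that $\frac1{108}$ is a lower bound for all graphs, and studied families approaching this value in \cite{C4}. In 2026 Wang \cite{W} proved Conjecture \ref{conj BR}, disproved the bound $\frac1{108}$, and obtained
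\[
\frac1{484.2}\approx0.0020654\le c_\tau\le\frac{59}{7260}\approx\frac1{123.05}.
\]
To our knowledge these are the best previous estimates. They differ by a factor of almost four.

In this paper we determine $c_\tau$ to within $1.5$ percent. We prove in Theorem \ref{thm main} that
\[
\frac1{207}<c_\tau<\frac1{204}.
\]
We do not find the exact value; a conjectural description of it is given at the end. We also prove in Theorem \ref{thm connectivity} that
\[
\tau(\ga)\ge\frac{\ell(\ga)}3\sin^2\Big(\frac13\arcsin\frac{\Lambda-2}\Lambda\Big)
\]
for edge connectivity $\Lambda\ge3$. This exceeds $\ell(\ga)/100$ when $\Lambda\ge4$. So $4$ is the least edge connectivity which forces Cinkir's bound $\frac1{108}$.

From Wang we take the idea of bounding $\tau(\ga)$ from below, by H\"older's inequality, in terms of $\sum_e(L_e+R_e)$. Here $L_e$ is the length of an edge $e$, and $R_e$ is the resistance between its end points in $\ga-e$. He estimates this sum by an entropy inequality for lattices. Our proof of the universal bound instead uses induction by edge deletion, an approach suggested for $\tau$ itself in \cite[Section 3]{C1}. The induction closes because we add a correction term at each vertex, and because we average the deletions over the edges inside a minimal three-edge cut. Wang's examples replace each vertex of a hexagonal net by a triangle once. We repeat this operation indefinitely, as in the construction of the Sierpi\'nski graphs, with suitably chosen lengths. For the result on edge connectivity we follow Wang's argument, after replacing the constant $\frac1{2\pi\mathrm e}$ in his lattice inequality by the optimal constant $\frac1{12}$.

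All numerical steps below are elementary inequalities which can be checked by hand.

\section{Metrized graphs and their tau constants}

In this section we fix notation and collect the known facts that we use.

A metrized graph $\ga$ is a finite connected graph, possibly with loops and multiple edges, in which each edge $e$ is an interval of length $L_e>0$. We regard $L_e$ as a resistance and write $r(x,y)$ for the effective resistance between two points. For any fixed $y\in\ga$ we have \cite[Lemma 14.4]{BR}
\[
\tau(\ga)=\frac14\int_\ga\Big(\frac{\partial}{\partial x}r(x,y)\Big)^2dx.
\]
We say that $\ga$ is $\Lambda$-edge-connected if it has a vertex set for which the deletion of fewer than $\Lambda$ edges never disconnects it.

\begin{notation}
Let $R_e$ be the resistance between the end points of $e$ in $\ga-e$. We set
\[
m_e=\frac1{L_e+R_e},\qquad X(\ga)=\sum_e\frac1{m_e}.
\]
Thus $m_e$ is the density of the canonical measure on $e$.
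\end{notation}

\begin{lemma}\cite[Theorem 2.11]{CR}, \cite[Section 14]{BR}\label{lem slopes}
Let $y$ be a vertex and let $\rho(x)=r(x,y)$. Then $\rho''=-2m_e$ on each edge $e$. At a vertex $p\ne y$ of valence $d$, the outgoing slopes of $\rho$ add up to $d-2$.
\end{lemma}

Integrating over each edge $e=p_eq_e$ gives the standard formula
\begin{equation}\label{eqn tau}
12\tau(\ga)=\sum_e\Big(L_e^3m_e^2+3\,\frac{(\rho(p_e)-\rho(q_e))^2}{L_e}\Big).
\end{equation}

\begin{lemma}\cite[Section 4]{W}\label{lem holder}
If $\ga$ is bridgeless, then $12\,\tau(\ga)X(\ga)^2\ge\ell(\ga)^3$.
\end{lemma}
\begin{proof}
Apply H\"older's inequality to $\ell(\ga)=\sum_e(L_e^3m_e^2)^{1/3}(1/m_e)^{2/3}$, and use \eqref{eqn tau}.
\end{proof}

Orient the edges. Let $Z(\ga)$ be the space of real circulations, with the inner product $\langle\phi,\psi\rangle=\sum_eL_e\phi_e\psi_e$. Define $v_e\in Z(\ga)$ by $\langle v_e,\phi\rangle=\phi_e$. If $e$ is not a bridge, Thomson's principle gives
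\begin{equation}\label{eqn thomson}
|v_e|^2=m_e,\qquad \frac1{m_e}=\min\{|\phi|^2:\phi\in Z(\ga),\ \phi_e=1\}.
\end{equation}
In particular $1/m_e$ is a concave function of the edge lengths.

We call nonnegative edge lengths \emph{admissible} if no cycle has length zero. The inner product is then still positive definite, and the $v_e$ depend smoothly on the lengths. Let $\det\ga$ be the Gram determinant of a fixed basis of $Z(\ga)$, and let $\partial_f=\partial/\partial L_f$. Changing $L_f$ changes the inner product by a form of rank one, and $Z(\ga-f)=v_f^\perp$. Hence
\begin{equation}\label{eqn rank one}
\partial_f\log\det\ga=m_f,\qquad \partial_fm_e=-c_{ef}m_em_f,\qquad m_e(\ga-f)=(1-c_{ef})m_e,
\end{equation}
where $c_{ef}=\langle v_e,v_f\rangle^2/(m_em_f)$ is the squared cosine of the angle between $v_e$ and $v_f$. If $\ga$ is $3$-edge-connected and $e\ne f$, then some cycle contains $e$ and avoids $f$, so $c_{ef}<1$.

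The following is a form of Foster's identity.

\begin{lemma}\label{lem foster}
If a subgraph $H$ has first Betti number $g(H)$, then $\sum_{e\in E(H)}L_em_e\ge g(H)$.
\end{lemma}
\begin{proof}
The sum is the trace of the nonnegative quadratic form $\sum_{e\in E(H)}L_e\phi_e^2$ on $Z(\ga)$. This form equals $|\phi|^2$ on the $g(H)$-dimensional space of circulations supported on $H$.
\end{proof}

For a full lattice $\LL$ in a Euclidean space, let $I(\LL)$ be the mean squared distance from a uniformly distributed point to $\LL$. Let $I(\ga)$ be this number for the lattice of integer circulations in $Z(\ga)$.

\begin{theorem}\cite[Theorem B]{JS}\label{thm JS}
For every metrized graph, $I(\ga)=\frac18\ell(\ga)-\frac12\tau(\ga)$.
\end{theorem}

\begin{remark}\label{rem reduction}
The tau constant is additive over cut points, and it equals $\ell/4$ for a segment and $\ell/12$ for a circle \cite{C2}. Suppose that $\{e,f\}$ is an edge cut of a bridgeless graph. Contracting $f$ and adding its length to $e$ changes neither the total length nor the lattice of circulations, so it does not change $\tau$ (see \cite[Section 7]{C1} and \cite[Section 4]{W}). Therefore an inequality $\tau\ge c\,\ell$ with $c\le\frac1{12}$ holds for all metrized graphs once it holds for those which are $3$-edge-connected and have no loops and no cut vertices.
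\end{remark}

\section{Triangle contractions and edge deletions}

In this section $\ga$ is cubic and $3$-edge-connected, and $\{i,j,k\}=\{1,2,3\}$.

Let $e_1,e_2,e_3$ be the edges at a vertex $p$, oriented away from $p$. Write $v_i$ and $m_i$ for $v_{e_i}$ and $m_{e_i}$, so that $v_1+v_2+v_3=0$. Put $\omega_i=-\langle v_j,v_k\rangle$. Outside $e_j$, the circulation $v_j$ is an electric current with sink $p$. It therefore does not leave $p$ along $e_k$, which shows that $\omega_i\ge0$. We have $m_i=\omega_j+\omega_k$, and we set
\[
w=w_p=\omega_1+\omega_2+\omega_3=\tfrac12(m_1+m_2+m_3),\qquad
D=\omega_1\omega_2+\omega_1\omega_3+\omega_2\omega_3.
\]
Note that $m_i\le w$ and $D=m_jm_k-\omega_i^2>0$.

Suppose that $\ga$ contains a triangle $p_1p_2p_3$ of perimeter $S$. Let $e_i'$ be the side opposite to $p_i$, of length $S\beta_i$, and let $e_i$ be the third edge at $p_i$. Let $\ga_0$ be obtained by contracting the triangle to a vertex $p$ and lengthening each $e_i$ by $a_i=S\beta_j\beta_k$. This is the usual $\Delta$--$Y$ transformation. We call the inverse operation a \emph{triangle insertion} at $p$. Put
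\[
t=\beta_1\beta_2+\beta_1\beta_3+\beta_2\beta_3,\qquad P=\beta_1\beta_2\beta_3,
\]
and let $\omega_i$, $m_i$, $w$, $D$ refer to the vertex $p$ of $\ga_0$.

\begin{lemma}\label{lem triangle}
Each edge of $\ga_0$ has the same value of $m_e$ in $\ga$ as in $\ga_0$. Moreover $\ell(\ga)-\ell(\ga_0)=S(1-t)$, and
\begin{align*}
m_i':=m_{e_i'}&=\frac1S+(1-\beta_i)^2\omega_i+\beta_j^2\omega_j+\beta_k^2\omega_k,\\
w_i:=w_{p_i}&=\frac1S+\beta_i^2\omega_i+(1-\beta_j+\beta_j^2)\omega_j+(1-\beta_k+\beta_k^2)\omega_k.
\end{align*}
\end{lemma}
\begin{proof}
Orient the triangle cyclically. Let a circulation have the values $\psi_i$ on $e_i'$ and $\phi_i$ on $e_i$, and put $\psi=\sum\beta_i\psi_i$. Then $\phi_i=\pm(\psi_j-\psi_k)$, and
\[
\sum_i S\beta_i\psi_i^2=S\psi^2+\sum_i a_i\phi_i^2,\qquad \psi_i=\psi\pm(\beta_j\phi_k-\beta_k\phi_j).
\]
So $Z(\ga)$ is the orthogonal sum of $Z(\ga_0)$ and a line, and $m_i'=1/S+|\beta_jv_k-\beta_kv_j|^2$. The formulas follow, since $w_i=\frac12(m_i+m_j'+m_k')$.
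\end{proof}

\begin{proposition}\label{prop tau change}
With the notation above,
\[
12\big(\tau(\ga)-\tau(\ga_0)\big)=S(1-3t)+2S^2\sum_i\beta_i^2(1-\beta_i)^2\omega_i-4S^3P^2D.
\]
\end{proposition}
\begin{proof}
Subdivide $e_i$ in $\ga_0$ at the point $p_i$ at distance $a_i$ from $p$. Apply \eqref{eqn tau} to both graphs, with a base point outside the triangle. The function $\rho$ is the same on their common part, so the terms of the common edges cancel. Since $1/a_i=\beta_i/(SP)$, we have
\[
\sum_i\frac{(\rho(p_i)-\rho(p))^2}{a_i}=\sum_i\frac{(\rho(p_j)-\rho(p_k))^2}{S\beta_i}+SP\Big(\sum_i\frac{\rho(p_i)-\rho(p)}{a_i}\Big)^2.
\]
By Lemma \ref{lem slopes} the last sum equals $1-\sum a_im_i$. Therefore
\[
12\big(\tau(\ga)-\tau(\ga_0)\big)=\sum_i(S\beta_i)^3m_i'^2-\sum_ia_i^3m_i^2-3SP\Big(1-\sum_ia_im_i\Big)^2.
\]
Substitute Lemma \ref{lem triangle} and expand in the $\omega_i$. The constant term is $S(\sum\beta_i^3-3P)=S(1-3t)$. By the identity $\beta_j^3+\beta_k^3+3\beta_j\beta_k(1-\beta_i)=(1-\beta_i)^3$, the coefficient of $\omega_i$ is $2S^2\beta_i^2(1-\beta_i)^2$ and that of $\omega_i^2$ is zero. The coefficient of $\omega_i\omega_j$ is $2S^3\beta_i^2\beta_j^2$ times
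\[
\beta_i(1-\beta_i)^2+\beta_j(1-\beta_j)^2+\beta_k^3-\beta_i\beta_j-3\beta_k(1-\beta_i)(1-\beta_j)=-2\beta_k^2.\qedhere
\]
\end{proof}

We turn to deletions. When $e_i$ is deleted, the other two edges at $p$ merge into one edge, on which the density is $D/m_i$ by \eqref{eqn rank one}. The resulting loss in $X$ will be measured by
\begin{equation}\label{eqn lambda}
\lambda_i=\lambda_{p,e_i}:=\frac{m_i}{m_j}(1+c_{e_ie_j})+\frac{m_i}{m_k}(1+c_{e_ie_k})-\frac{m_i^2}D.
\end{equation}

\begin{lemma}\label{lem lambda}
We have $\lambda_i\le2$, \ $\lambda_j+\lambda_k\le2+2c_{e_je_k}$, \ and \ $\lambda_1+\lambda_2+\lambda_3\le4$.
\end{lemma}
\begin{proof}
Put $q_{ij}=\omega_j/m_k$ and $\pi_i=\omega_j\omega_k/D$. Then
\[
q_{ij}+q_{ji}=1,\qquad \pi_1+\pi_2+\pi_3=1,\qquad \pi_i=(1-\pi_k)q_{ij}.
\]
Using $c_{e_ie_j}=\omega_k^2/(m_im_j)$ and $D/m_j=\omega_j+\omega_iq_{ik}$, we can rewrite \eqref{eqn lambda} as
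\[
\lambda_i=h_{ij}+h_{ik},\qquad\text{where } h_{ij}=q_{ij}^2+(1-\pi_i)q_{ij}.
\]
Now $h_{ij}+h_{ji}=1+\pi_k(q_{ij}^2+q_{ji}^2)\le1+\pi_k$. Summing over the three pairs gives the third inequality.

Put $a=q_{ji}$ and $b=q_{ki}$. Then $c_{e_je_k}=ab$, and
\[
\pi_i=\frac{(1-a)(1-b)}{1-ab},\qquad 1-\pi_j=\frac{1-a}{1-ab},\qquad 1-\pi_k=\frac{1-b}{1-ab}.
\]
The second inequality follows from
\[
\lambda_j+\lambda_k\le1+\pi_i+h_{ji}+h_{ki}=2+a^2+b^2-\frac{(a-b)^2}{1-ab}\le2+2ab.
\]

Finally, put $u=q_{ij}$ and $u'=q_{ik}$. Since $D\le m_jm_k$, we have $\pi_i\ge uu'$. Thus
\[
\lambda_i\le u^2+u'^2+(u+u')(1-uu')=2-(1-u)(1-u')(2+u+u')\le2.\qedhere
\]
\end{proof}

\section{Cubic graphs}

In this section we bound $X(\ga)$ for $3$-edge-connected cubic graphs. We prove a stronger statement which is suited to induction.

\begin{notation}
Put $C=4.15$ and $\eta=0.088$, and define
\[
F(\ga)=\sum_{e\in E(\ga)}\frac1{m_e}+\eta\sum_{p\in V(\ga)}\frac1{w_p}-C\,\ell(\ga).
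\]
\end{notation}

Each $1/w_p$ is a multiple of the harmonic mean of three of the numbers $1/m_e$. Hence $F$ is concave in the edge lengths. We will use the following case of the Cauchy--Schwarz inequality:
\begin{equation}\label{eqn CS}
\frac1{x+z}\le\frac{(1-a)^2}x+\frac{a^2}z\qquad(x,z>0,\ a\in\RR).
\end{equation}

\begin{lemma}\label{lem step3}
If $\ga_0$ is obtained from $\ga$ by contracting a triangle as in Section 3, then $F(\ga)\le F(\ga_0)$.
\end{lemma}
\begin{proof}
Scale the lengths so that $w=1$, and put $x=1/S$. By Lemma \ref{lem triangle} we must show that
\begin{equation}\label{eqn step3}
\sum_i\frac1{m_i'}+\eta\sum_i\frac1{w_i}\le\frac{C(1-t)}x+\eta.
\end{equation}
For fixed $x$ and $\beta_i$, the left side is convex on the simplex $\omega_i\ge0$, $\sum\omega_i=1$. So we may assume that $(\omega_1,\omega_2,\omega_3)=(1,0,0)$. Write $\beta=\beta_1$. As $1-\beta+\beta^2\ge\frac34$, the left side is at most
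\[
\frac1{x+(1-\beta)^2}+\frac{2+\eta}{x+\beta^2}+\frac{2\eta}{x+3/4}.
\]
Apply \eqref{eqn CS} to these three terms with $a=0.22(1-\beta)$, $a=0.116\beta$ and $a=0.22$. The terms without $x$ add up to
\[
0.22^2+2.088\cdot0.116^2+0.176\cdot\tfrac43\cdot0.22^2<0.0879<\eta.
\]
The coefficient of $1/x$ is
\[
(0.78+0.22\beta)^2+2.088(1-0.116\beta)^2+0.176\cdot0.78^2\le2.8035-0.1412\beta+0.0765\beta^2.
\]
On the other hand $\beta_2\beta_3\le(1-\beta)^2/4$, so
\[
C(1-t)\ge3.1125-2.075\beta+3.1125\beta^2.
\]
The difference of the two quadratics is $0.309-1.9338\beta+3.036\beta^2$, which has negative discriminant. This proves \eqref{eqn step3}.
\end{proof}

\begin{lemma}\label{lem step5}
Suppose that five vertices of $\ga$ induce a subgraph $K_{2,3}$. Then the graph $\ga_0$ obtained by contracting this subgraph has edge lengths for which $F(\ga)\le F(\ga_0)$.
\end{lemma}
\begin{proof}
Let $p_1,p_2,p_3$ be the vertices of valence $2$ in $K_{2,3}$, and let $e_i$ be the third edge at $p_i$. Exchanging the other two vertices of $K_{2,3}$ is an automorphism of the underlying graph of $\ga$. By concavity of $F$, we may therefore assume that the two edges of $K_{2,3}$ at $p_i$ have the same length $s_i$. Define $\ga_0$ by lengthening $e_i$ by $s_i/2$. With $s=s_1+s_2+s_3$ we have $\ell(\ga)-\ell(\ga_0)=\frac32s$. Let $m_i$, $\omega_i$, $w$ refer to the new vertex, and scale so that $w=1$.

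A circulation with value $\phi_i$ on $e_i$ has the values $\phi_i/2\pm\psi_i$ on the two edges of length $s_i$, where $\sum\psi_i=0$. Their energy is $s_i\phi_i^2/2+2s_i\psi_i^2$. Thus $Z(\ga)$ is the orthogonal sum of $Z(\ga_0)$ and the circulation space of a theta graph with lengths $2s_i$. So $m_e$ is unchanged on the edges of $\ga_0$, and both edges of length $s_i$ have density
\[
m_i'=n_i+\frac{m_i}4,\qquad\text{where}\quad\frac1{n_i}=2s_i+\frac{2s_js_k}{s_j+s_k}\le2s_i+\frac{s_j+s_k}2.
\]
We have $w_{p_i}\ge m_i'$. Each of the other two vertices has $1/w_p=2/\sum m_i'\le\frac29\sum1/m_i'$. Hence
\[
F(\ga)-F(\ga_0)\le\Big(2+\frac{13}9\eta\Big)\sum_i\frac1{m_i'}-\eta-\frac32Cs.
\]
By convexity in the $\omega_i$, we may assume that $(m_1,m_2,m_3)=(0,1,1)$ when estimating the right side. Then \eqref{eqn CS} with $a=0.05$ gives
\[
\sum_i\frac1{m_i'}\le\frac1{n_1}+0.9025\Big(\frac1{n_2}+\frac1{n_3}\Big)+0.02\le2.9025\,s+0.02.
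\]
The lemma follows, because $2+\frac{13}9\eta<2.13$, \ $2.13\cdot2.9025<6.225=\frac32C$, and $2.13\cdot0.02<\eta$.
\end{proof}

We call a three-edge cut \emph{nontrivial} if each side has at least two vertices. Let $\ga$ have more than two vertices, so that it is a simple graph. For an edge $f=pq$, let $\ga_f$ be the cubic graph obtained by deleting $f$ and merging the two remaining edges at $p$, and likewise at $q$. If $f$ lies in no nontrivial three-edge cut, then $\ga_f$ is $3$-edge-connected. Indeed, a smaller cut of $\ga_f$, together with $f$, would give such a cut of $\ga$.

\begin{lemma}\label{lem deletion}
Let $\ga$ have admissible lengths. Suppose that $f=pq$ lies in no nontrivial three-edge cut and that $F(\ga_f)\le0$. Then $F=F(\ga)$ satisfies
\[
m_fF+\partial_fF\le2-C-CL_fm_f+\sum_{u\in\{p,q\}}\Big(\lambda_{u,f}+\frac{2\eta m_f}{w_u}\Big)-\sum_{e\cap f=\emptyset}\frac{m_f}{m_e}\,\frac{c_{ef}^2}{1-c_{ef}}.
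\]
\end{lemma}
\begin{proof}
Let $\xi$ be one of the quantities $m_e$ or $w_u$. Define $c\in[0,1]$ by $\partial_f\xi=-c\,m_f\xi$. By \eqref{eqn rank one}, deleting $f$ turns $\xi$ into $(1-c)\xi$. The contribution of $1/\xi$ to $m_fF+\partial_fF$ is
\[
T(\xi)=\frac{m_f}\xi+\partial_f\frac1\xi=\frac{m_f}\xi(1+c),
\]
with an extra factor $\eta$ for a vertex. We compare $m_fF+\partial_fF$ with $m_fF(\ga_f)$ term by term.

If $\xi$ belongs to an edge disjoint from $f$, or to a vertex other than $p$ and $q$, its term in $m_fF(\ga_f)$ is
\[
\frac{m_f}{(1-c)\xi}=T(\xi)+\frac{m_f}\xi\,\frac{c^2}{1-c}.
\]
We keep the last summand for edges and discard it for vertices. The edge $f$ disappears, and $T(m_f)=2$. The vertices $u=p,q$ disappear, and $T(w_u)\le2m_f/w_u$. The two other edges at $u$ contribute $\lambda_{u,f}$ more than the merged edge does, by \eqref{eqn lambda}. Finally, the length terms are $-C(m_f\ell(\ga)+1)$ and $-Cm_f(\ell(\ga)-L_f)$. Subtracting, and using $F(\ga_f)\le0$, gives the result.
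\end{proof}

\begin{theorem}\label{thm cubic}
Every $3$-edge-connected cubic metrized graph satisfies $F(\ga)\le0$.
\end{theorem}
\begin{proof}
We use induction on the number of vertices. By continuity, the induction hypothesis also covers admissible lengths. For a theta graph we have $X\le\frac32\ell$ and $1/w_p\le X$, so $F<0$.

Let $\ga$ have at least four vertices. Among the vertex sets with at least two elements and exactly three outgoing edges, choose one which is minimal under inclusion. Such sets exist, since the complement of a vertex is one. Let $H$ be the induced subgraph and $n$ its number of vertices. It has $\frac32(n-1)$ edges, so $n$ is odd and $g(H)\ge\frac12(n-1)$.

If $n=3$, then $H$ is a triangle, and Lemma \ref{lem step3} applies. Otherwise $H$ contains no triangle, by minimality. If $n=5$, then $H$ is a triangle-free graph with five vertices and six edges. So it is $K_{2,3}$, and Lemma \ref{lem step5} applies. In both cases $\ga_0$ is cubic and $3$-edge-connected, and we are done by induction. From now on let $n\ge7$.

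\smallskip
\emph{Step 1: no edge of $H$ lies in a nontrivial three-edge cut.}
Suppose that such a cut has sides $U$ and $U'$. Both sides meet $V(H)$, and by minimality neither is contained in $V(H)$. Submodularity of the cut function and $3$-edge-connectivity then show that $U\cap V(H)$ and $U'\cap V(H)$ each have exactly three outgoing edges. In a cubic graph such sets have odd size. So $n$ is even, a contradiction. Thus Lemma \ref{lem deletion} applies to every edge of $H$.

\smallskip
\emph{Step 2: for any admissible lengths, if $A$ is the set of edges of $H$ of positive length, then}
\begin{equation}\label{eqn sum}
\sum_{f\in A}(m_fF+\partial_fF)\le0.
\end{equation}
By Lemma \ref{lem foster},
\[
C\sum_{f\in A}L_fm_f\ge\frac{C(n-1)}2\ge\frac37Cn\ge1.778\,n.
\]
Sum Lemma \ref{lem deletion} over $A$. Split the term $2-C=-2.15$ equally between the two ends of each edge, and keep only the edges $e\in A$ in the last sum of the lemma. Since $m_f/m_e+m_e/m_f\ge2$, the left side of \eqref{eqn sum} is at most
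\begin{equation}\label{eqn charges}
\sum_{p\in V(H)}E_p-\sum_{\{e,e'\}}\frac{2c_{ee'}^2}{1-c_{ee'}},
\end{equation}
where $\{e,e'\}$ runs over the pairs of disjoint edges in $A$, and
\[
E_p=-1.778+\sum_{f\in A,\ f\ni p}\Big(\lambda_{p,f}+\frac{2\eta m_f}{w_p}-1.075\Big).
\]
Let $d_p$ be the number of edges of $A$ at $p$. If $d_p=2$, let $s_p$ be the squared sine of the angle between the vectors of these two edges. Recall that $m_f\le w_p$, and that the three densities at $p$ add up to $2w_p$. So Lemma \ref{lem lambda} gives $E_p<0$ if $d_p=0$, and
\[
\frac{E_p}{d_p}\le
\begin{cases}
-0.677&\text{if }d_p=1,\\
0.212-s_p&\text{if }d_p=2,\\
-0.217&\text{if }d_p=3.
\end{cases}
\]
Give each edge $f=pq\in A$ the charge $E_p/d_p+E_q/d_q$. This charge can be positive only if $d_p=d_q=2$ and $s:=s_p+s_q<0.424$, and then it is at most $0.424-s$.

In this case let $e$ and $e'$ be the other edges of $A$ at $p$ and $q$. They are disjoint, because $H$ has no triangle. The triangle inequality for angles between lines gives
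\[
\sqrt{c_{ee'}}\ge\sqrt{(1-s_p)(1-s_q)}-\sqrt{s_ps_q}\ge1-s.
\]
If $s\le0.3$, it follows that $c_{ee'}^2/(1-c_{ee'})>0.47$. If $0.3<s<0.424$, it follows that $c_{ee'}^2/(1-c_{ee'})>0.16$. Either way this quantity exceeds the charge of $f$. A given pair $\{e,e'\}$ arises from at most two edges $f$, again because $H$ has no triangle. Hence \eqref{eqn charges} is nonpositive, which proves \eqref{eqn sum}.

\smallskip
\emph{Step 3: shortening the edges.}
For $\theta\ge0$, let $\ga(\theta)$ have the lengths $\max(L_f-\theta,0)$ on the edges of $H$, and the original lengths elsewhere. Since $H$ contains a cycle, there is a first value $\theta_0>0$ at which some cycle has length zero. The function $\det\ga(\theta)\cdot F(\ga(\theta))$ is continuous and piecewise smooth on $[0,\theta_0)$. By \eqref{eqn rank one} and \eqref{eqn sum}, its derivative is
\[
-\det\ga(\theta)\sum_{f\in A}(m_fF+\partial_fF)\ge0.
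\]
As $\theta\to\theta_0$, the determinant tends to zero. Meanwhile $F$ stays bounded, because $1/m_e\le\ell(\ga)$. So the function increases to the limit $0$, and therefore $F(\ga)\le0$.
\end{proof}

\begin{theorem}\label{thm lower}
Every metrized graph satisfies $\tau(\ga)\ge\ell(\ga)/206.67$.
\end{theorem}
\begin{proof}
By Remark \ref{rem reduction}, we may assume that $\ga$ is $3$-edge-connected and has no loops and no cut vertices. Replace each vertex of valence $d$ by a cycle of $d$ edges of length $\varepsilon$, attaching one old edge to each of its vertices. Call the resulting cubic graph $\ga'$.

A cut of $\ga'$ which splits no new cycle is a cut of $\ga$. A cut with at most two edges which splits a new cycle consists of two edges of that cycle, and then the corresponding vertex of $\ga$ is a cut vertex. So $\ga'$ is $3$-edge-connected.

Contracting the new cycles does not increase resistances. Hence $X(\ga)\le X(\ga')\le C\ell(\ga')$ by Theorem \ref{thm cubic}. Let $\varepsilon\to0$ and apply Lemma \ref{lem holder}, noting that $12C^2=206.67$.
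\end{proof}

\section{Successive triangle insertions}

In this section we show that Theorem \ref{thm lower} is close to optimal. By Proposition \ref{prop tau change}, inserting a small and nearly equilateral triangle adds length at a very low cost in $\tau$. We choose the triangles small enough to keep this cost low, but large enough for the total length to diverge under iteration.

Each vertex $p$ will have a marked edge $e_1$ such that
\[
\epsilon:=m_1/w\le\tfrac13.
\]
At $p$ we insert the triangle with
\begin{equation}\label{eqn rule}
(\beta_1,\beta_2,\beta_3)=(0.31,\,0.345,\,0.345),\qquad \frac1S=xw,\qquad x=2.41+0.24\,\epsilon.
\end{equation}
At the new vertex $p_i$ we mark the old edge $e_i$. This is allowed, since Lemma \ref{lem triangle} gives $w_i\ge2.41w+\frac34m_i>3m_i$.

Let $\ga^0$ be the theta graph with lengths $4,1,1$, with the long edge marked at both ends. Here $w=\frac23$ and $\epsilon=\frac13$. Let $\ga^{n+1}$ be obtained from $\ga^n$ by applying \eqref{eqn rule} at every vertex. By Lemma \ref{lem triangle}, an insertion does not affect the parameters of the other vertices.

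\begin{lemma}\label{lem positive}
All edge lengths of $\ga^n$ are positive.
\end{lemma}
\begin{proof}
An insertion of perimeter $S$ shortens each adjacent edge by less than $0.12S$. Since $w_i\ge1/S$, the triangles inserted next at its three vertices have perimeter at most $S/2.41$. So a side of a triangle of perimeter $S$ loses in total less than $2\cdot0.12S/1.41<0.31S$. The first triangles have perimeter less than $0.61$. So an edge of $\ga^0$ loses less than $2\cdot0.12\cdot0.61\cdot2.41/1.41<1$.
\end{proof}

\begin{lemma}\label{lem cost}
Each insertion \eqref{eqn rule} adds $0.667075\,S$ to $\ell$ and at most $0.039225\,S$ to $12\tau$.
\end{lemma}
\begin{proof}
We have $1-t=0.667075$ and $1-3t=0.001225$. Scale so that $w=1$. Then $\omega_1=1-\epsilon$, \ $\omega_2+\omega_3=\epsilon$, \ $D\ge\frac23\epsilon$ and $1/S=x\le2.49$. Therefore
\[
2\sum_i\beta_i^2(1-\beta_i)^2\omega_i\le0.09151+0.010623\,\epsilon,\qquad \frac{4P^2D}x\ge0.001458\,\epsilon.
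\]
The first quantity minus the second is at most $0.09151+0.00917\,\epsilon$. This is less than $0.038\,x=0.09158+0.00912\,\epsilon$. Now apply Proposition \ref{prop tau change}.
\end{proof}

\begin{lemma}\label{lem growth}
We have $\ell(\ga^n)\to\infty$.
\end{lemma}
\begin{proof}
Put $U_p=1/(w+0.12\,m_1)$. The insertion at $p$ adds the length $0.667075/(xw)\ge U_p/4$. So it suffices to show that $U_{p_1}+U_{p_2}+U_{p_3}\ge U_p$.

Scale so that $w=1$. Lemma \ref{lem triangle} gives
\begin{align*}
1/U_{p_1}&=2.5061+1.037925\,\epsilon\le a:=2.507+1.038\,\epsilon,\\
\tfrac12(1/U_{p_2}+1/U_{p_3})&=3.3161-0.159575\,\epsilon\le b:=3.317-0.159\,\epsilon.
\end{align*}
Hence $\sum U_{p_i}\ge1/a+2/b$. This exceeds $U_p=1/(1+0.12\,\epsilon)$, because
\[
(1+0.12\,\epsilon)(b+2a)-ab=0.015281-0.127713\,\epsilon+0.395082\,\epsilon^2
\]
has negative discriminant.
\end{proof}

We have now proved our main result.

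\begin{theorem}\label{thm main}
Every metrized graph satisfies $\tau(\ga)\ge\ell(\ga)/206.67$. For all large $n$, the planar, cubic, $3$-edge-connected graphs $\ga^n$ satisfy $\tau(\ga^n)<\ell(\ga^n)/204$. In particular,
\[
\frac1{207}<c_\tau<\frac1{204}.
\]
\end{theorem}
\begin{proof}
The first statement is Theorem \ref{thm lower}. Replacing a vertex by a triangle preserves planarity and $3$-edge-connectivity. By Lemmas \ref{lem positive}, \ref{lem cost} and \ref{lem growth},
\[
\limsup_{n\to\infty}\frac{\tau(\ga^n)}{\ell(\ga^n)}\le\frac{0.039225}{12\cdot0.667075}<\frac1{204}.\qedhere
\]
\end{proof}

\section{Edge connectivity and the tau constant}

The graphs $\ga^n$ have many three-edge cuts. In this section we show that graphs without such cuts have a much larger tau constant. We need the following inequality, which Wang \cite[Theorem 1.4]{W} proved with $\frac1{2\pi\mathrm e}$ in place of $\frac1{12}$. The lattice $\ZZ^n$ shows that $\frac1{12}$ cannot be increased.

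\begin{theorem}\label{thm lattice}
Let $\LL$ be a full lattice in a Euclidean space, and let $v_1,\dots,v_n$ be linearly independent vectors of its dual lattice. Then
\[
I(\LL)\ge\frac1{12}\sum_{i=1}^n\frac1{|v_i|^2}.
\]
\end{theorem}
\begin{proof}
For a positive definite $n\times n$ matrix $M$, let $I(M)$ denote $I(\ZZ^n)$ for the norm $y^TM^{-1}y$. Take for $M$ the Gram matrix of the $v_i$. The map $x\mapsto(\langle v_i,x\rangle)_i$ does not increase norms and sends $\LL$ into $\ZZ^n$. It induces a surjection of tori, which preserves Haar measure. So $I(\LL)\ge I(M)$. For the same reason $I(M)\ge I(M')$, where $M'$ is $M$ without its first row and column. By induction on $n$, it is enough to prove that
\begin{equation}\label{eqn one step}
I(M)\ge I(M')+\frac1{12M_{11}}.
\end{equation}

Let $V$ be the Voronoi cell of $\ZZ^n$ for $M$. It has volume $1$. We claim that
\begin{equation}\label{eqn chord}
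\int_V(M^{-1}y)_1^2\,dy\ge\frac1{12M_{11}^2}.
\end{equation}
Let $d$ be the first column of $M$, and slice $V$ by the lines $y+\theta d$. Write Lebesgue measure as $d\theta\,d\sigma$, where $\sigma$ is a measure on the set of these lines. Let $\delta$ be the length of a chord of $V$ in the parameter $\theta$, so that $\int\delta\,d\sigma=1$. Let $\sigma_0$ be the measure of the set of lines meeting $V$. Along a line, $(M^{-1}y)_1$ has slope $1$. Hence, by H\"older's inequality,
\[
\int_V(M^{-1}y)_1^2\,dy\ge\frac1{12}\int\delta^3\,d\sigma\ge\frac1{12\sigma_0^2}.
\]

It remains to bound $\sigma_0$. The facet $V_z$ shared by $V$ and $V+z$ has the outer normal $M^{-1}z$, whose product with $d$ is $z_1$. So the lines leave $V$ through the facets $V_z$ with $z_1>0$, and enter it through the facets $V_{-z}=V_z-z$. Let $\sigma_z$ be the measure of the set of lines meeting $V_z$. Along a chord, the coordinate $y_1$ increases by $M_{11}\delta$. Integrating this over all chords, and using that $z_1$ is an integer, we obtain
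\[
M_{11}=\sum_{z_1>0}z_1\sigma_z\ge\sum_{z_1>0}\sigma_z=\sigma_0.
\]
This proves \eqref{eqn chord}.

For $s\ge0$, let $M_s$ be obtained by adding $s$ to the entry $M_{11}$, and let $V(s)$ be its Voronoi cell. The function $I(M_s)$ is locally Lipschitz in $s$. The nearest lattice point is unique almost everywhere, so we may differentiate under the integral sign. By \eqref{eqn chord},
\[
\frac d{ds}I(M_s)=-\int_{V(s)}(M_s^{-1}y)_1^2\,dy\le-\frac1{12(M_{11}+s)^2}.
\]
Since $I(M_s)\ge I(M')$ for all $s$, integration over $[0,\infty)$ gives \eqref{eqn one step}.
\end{proof}

\begin{theorem}\label{thm connectivity}
If $\ga$ is $\Lambda$-edge-connected with $\Lambda\ge3$, then
\[
\tau(\ga)\ge\frac{\ell(\ga)}3\sin^2\Big(\frac13\arcsin\frac{\Lambda-2}\Lambda\Big).
\]
In particular, $\tau(\ga)/\ell(\ga)$ exceeds $\frac1{100}$, $\frac1{67}$ and $\frac1{52}$ for $\Lambda=4$, $5$ and $6$, respectively.
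\end{theorem}
\begin{proof}
The vectors $v_e$ lie in the dual of the lattice of integer circulations. Let $A$ be a set of edges such that $\ga-A$ has $c$ components. By rank--nullity, the $v_e$ with $e\in A$ span a space of dimension $|A|-c+1$. If $c\ge2$, then $\Lambda c\le2|A|$. So in all cases this dimension is at least $(1-2/\Lambda)|A|$.

Go through the edges in decreasing order of $1/m_e$, and keep an edge if its vector is independent of those already kept. For every $s>0$, the resulting set $B$ contains at least the fraction $1-2/\Lambda$ of the edges with $1/m_e>s$. Integrating over $s$, and using Theorems \ref{thm lattice} and \ref{thm JS}, we get
\[
\Big(1-\frac2\Lambda\Big)X(\ga)\le\sum_{e\in B}\frac1{m_e}\le12\,I(\ga)=\frac32\ell(\ga)-6\tau(\ga).
\]
Put $u=\sqrt{12\tau(\ga)/\ell(\ga)}$. Lemma \ref{lem holder} says that $X(\ga)\ge\ell(\ga)/u$. Hence $3u-u^3\ge2(1-2/\Lambda)$. If $u\ge1$, there is nothing to prove. Otherwise write $u=2\sin\varphi$ with $0<\varphi<\pi/6$. Then $\sin3\varphi\ge1-2/\Lambda$, which is the assertion.
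\end{proof}

\begin{remark}
Theorem \ref{thm connectivity} improves Cinkir's constant $\frac1{12}(1-\frac4\Lambda)^2$ for $4\le\Lambda\le10$. For $\Lambda\ge11$ his constant is the better one. For $\Lambda=3$, Theorem \ref{thm main} is stronger than Theorem \ref{thm connectivity}.
\end{remark}

In the proof of Theorem \ref{thm cubic}, the case of a triangle is the one which determines how small $C$ can be. This suggests the following description of the exact constant, which we have not proved.

\begin{conjecture}
The number $c_\tau$ is the infimum of $\tau(\ga)/\ell(\ga)$ over the metrized graphs obtained from a theta graph by successive triangle insertions.
\end{conjecture}

\end{document}
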